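\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\bP}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\bE}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}

\begin{document}

\title{$k$-Connectivity in Random Key Graphs with Unreliable Links: Arbitrary Key Pools and Growing $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a random key graph, each of $n$ nodes draws a ring of $K$ keys from a pool of $P$ keys, and two nodes are adjacent when their rings meet. Keeping each edge independently with probability $p$ gives a standard model of a secure sensor network with unreliable links. Zhao, Ya\u{g}an and Gligor found its $k$-connectivity threshold for fixed $k$, under several side conditions that include $P=\Omega(n)$. We determine the limiting probability of $k$-connectivity for all $k=n^{o(1)}$, assuming only $K\ge2$. We also show that, as links are switched on in random order, $k$-connectivity and minimum degree $k$ arrive together for all $k$ up to any $o(\sqrt n)$ bound, and that the order $\sqrt n$ is best possible. These results come from a zero--one law for the event that the connectivity equals the minimum degree, valid whenever the edge probability is bounded away from one. The only obstruction is a set of nodes with identical key rings. The results extend to the $q$-composite scheme, with $q$ allowed to grow as long as $q/K$ stays bounded away from one.
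\end{abstract}

\section{Introduction}

The key predistribution scheme of Eschenauer and Gligor \cite{EG} gives each of $n$ sensors a ring of $K_n$ keys, drawn uniformly from a pool of size $P_n$. Two sensors can secure a link if they hold a common key. The $q$-composite scheme of Chan, Perrig and Song \cite{CPS} asks for $q$ common keys. To account for an unreliable medium, each link is declared \emph{on} with probability $p_n$, independently of everything else. The resulting graph $\G_{on}$ is the intersection of a random key graph with an Erd\H{o}s--R\'enyi graph.

A network is $k$-connected if no set of fewer than $k$ failed nodes can disconnect it. Zhao, Ya\u{g}an and Gligor \cite{ZYG} proved, for $q=1$ and fixed $k$, that $\G_{on}$ becomes $k$-connected when its edge probability passes $(\ln n+(k-1)\ln\ln n)/n$. Their theorem carries side conditions on the parameters. In particular its one-law needs $P_n=\Omega(n)$, which rules out key rings of bounded size. Two questions remain: whether these conditions are needed, and how large $k$ may be before $k$-connectivity stops being decided by the minimum degree.

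This paper answers both. Theorem~\ref{thm:limit} gives the limiting probability of $k$-connectivity with none of the side conditions, and lets $k$ and $q$ grow. Theorem~\ref{thm:main} is a zero--one law for the equality of connectivity and minimum degree, up to degrees linear in $n$. Unlike in Erd\H{o}s--R\'enyi graphs, this equality can fail. Whether it holds depends on the number $\binom{P_n}{K_n}$ of possible key rings and on the rate of link failure.

Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:model} defines the model. The results are stated and discussed in Section~\ref{sec:results}, and Section~\ref{sec:ideas} introduces the main tools. Theorem~\ref{thm:limit} is derived in Section~\ref{sec:limit}, and Theorem~\ref{thm:main} is proved in Sections~\ref{sec:one}--\ref{sec:prop2}. Section~\ref{sec:conclusion} concludes. The appendices hold the quoted facts and the proofs of the lemmas.

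\section{Related Work}\label{sec:related}

Erd\H{o}s and R\'enyi \cite{ER} found the limiting probability of $k$-connectivity in their model for fixed $k$. Bollob\'as and Thomason \cite{BT} showed, for arbitrary $k=k(n)$, that with high probability\footnote{``With high probability'' (whp) means with probability tending to $1$ as $n\to\infty$.} the random graph process becomes $k$-connected at the moment its minimum degree reaches $k$.

For reliable links ($p_n=1$) and $q=1$, connectivity was studied by Blackburn and Gerke \cite{BG}, by Ya\u{g}an and Makowski \cite{YM}, and by Rybarczyk \cite{Ryb}, who obtained the limiting probability assuming only $K_n\ge2$. Bloznelis and Rybarczyk \cite{BR} treated $k$-connectivity of the $q$-composite graph for reliable links and fixed $k$. Theorem~\ref{thm:limit} overlaps with these results when $p_n=1$ and $k$ is fixed.

For unreliable links and $q=1$, Ya\u{g}an \cite{Yagan} proved a zero--one law for connectivity, whose one-law assumes $P_n=\Omega(n)$. Write the edge probability of $\G_{on}$ as
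\begin{equation}\label{eq:alpha}
p_e=\frac{\ln n+(k-1)\ln\ln n+\alpha_n}{n}.
\end{equation}
For fixed $k$ and $K_n\ge2$, the main theorem of \cite{ZYG} has two parts.
\begin{itemize}
\item If $\alpha_n\to-\infty$, $K_n^2/P_n\to0$, and $np_e$ either tends to $0$ or is bounded away from $0$, then whp $\G_{on}$ is not $k$-connected.
\item If $\alpha_n\to\infty$, $P_n=\Omega(n)$ and $K_n/P_n\to0$, then whp $\G_{on}$ is $k$-connected.
\end{itemize}
The same authors \cite{ZYG2} later found the limiting probability, again for $P_n=\Omega(n)$ and $K_n/P_n\to0$. For the $q$-composite scheme, Zhao proved a zero--one law when $P_n=\Omega(n)$ and $K_n^2/P_n\to0$ \cite{Zhao1}. He gave the limiting probability when $K_n\ge n^{\Omega(1)}$, $K_n^2/P_n=o(1/\ln n)$ and $K_n/P_n=o(1/(n\ln n))$ \cite{Zhao2}. In all these papers $k$ is fixed.

Recent work on neighbouring models includes hitting times in regular expanding host graphs for fixed $k$ \cite{DG}, and in samples from a fixed graphon for $k=1$ \cite{GKP}. There are also connectivity laws for unions of independent random graphs \cite{Blo} and for spherical geometric graphs in arbitrary dimension \cite{Hu}. Penrose \cite{Pen} gives Poisson approximations for the number of nodes of a fixed degree in general inhomogeneous models.

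Our proofs borrow several ideas. The one substantial quoted result is the entropy contraction theorem of Caputo, M\"unch and Salez \cite{CMS}. The link between entropy contraction and the spreading of sets goes back to Ahlswede and G\'acs \cite{AG}. Encoding a set by a greedily chosen ``fingerprint'' is the container method of Kleitman and Winston \cite{KW} and Sapozhenko \cite{Sap}. Counting components by their spanning trees is classical, and is used in \cite{Yagan,ZYG}.

\section{System Model}\label{sec:model}

Let $\mathcal V=\{v_1,\dots,v_n\}$. Let $\mathcal S$ be the family of $K_n$-subsets of a pool of $P_n$ keys, let $\mu$ be the uniform distribution on $\mathcal S$, and put
\[
N=|\mathcal S|=\binom{P_n}{K_n}.
\]
Each node $v$ receives an independent key ring $S_v$ with law $\mu$. For $x\in\mathcal S$ define
\[
\Gamma(x)=\{y\in\mathcal S:|x\cap y|\ge q_n\},\qquad p_s=\mu(\Gamma(x)).
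\]
The key sharing probability $p_s$ does not depend on $x$.

Each unordered pair of nodes $u,v$ also receives an independent label $\xi_{uv}$, uniform on $[0,1]$. For $t\in[0,1]$, the graph $\G(t)$ joins $u$ and $v$ if $S_v\in\Gamma(S_u)$ and $\xi_{uv}\le t$. Thus $\G(1)$ is the random key graph, and its edges appear in random order as $t$ grows. The network with unreliable links is $\G_{on}=\G(p_n)$, with edge probability $p_e=p_np_s$.

We write $\delta(t)$ for the minimum degree of $\G(t)$. We write $\kappa(t)$ for its connectivity, that is, the least number of nodes whose removal leaves a disconnected graph (or $n-1$ for a complete graph). Always $\kappa(t)\le\delta(t)$, and $k$-connected means $\kappa(t)\ge k$.

Our standing assumption is that, for some constant $\gamma\in(0,1)$,
\begin{equation}\label{eq:standing}
1\le q_n\le(1-\gamma)K_n,\qquad K_n\le P_n,\qquad 0<p_n\le1.
\end{equation}
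The model of \cite{ZYG} is the case $q_n=1$, where (\ref{eq:standing}) with $\gamma=1/2$ just asks that $K_n\ge2$. For any fixed $q$, it holds with $\gamma=1/(q+1)$ whenever $K_n>q$. The case $K_n=q$ has to be excluded, since only nodes with equal rings are then adjacent. We often drop the subscript $n$.

\section{Main Results and Discussion}\label{sec:results}

\subsection{The Main Results}

\begin{thm}\label{thm:limit}
Assume (\ref{eq:standing}), let $1\le k=k_n\le n^{o(1)}$, and put $m_n=ne^{-np_e}\sum_{i=0}^{k-1}(np_e)^i/i!$. Then
\begin{equation}\label{eq:limit}
\bP{\G_{on}\text{ is $k$-connected}}=\bP{\delta(p_n)\ge k}+o(1)=e^{-m_n}+o(1).
\end{equation}
In particular, if $k$ is fixed and the sequence $\alpha_n$ in (\ref{eq:alpha}) tends to $\alpha\in[-\infty,\infty]$, then both probabilities tend to $\exp\big(-e^{-\alpha}/(k-1)!\big)$.
\end{thm}

The second result treats all values of $k$ at once. It is governed by the quantity
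\[
\Lambda_n=\binom{P_n}{K_n}\left(\frac1n+\frac{1-p_n}{p_n}\,p_s\right).
\]

\begin{thm}\label{thm:main}
Assume (\ref{eq:standing}) and $p_e\le1-\gamma$.

(a) If $\Lambda_n\to\infty$, then
\begin{equation}\label{eq:one}
\lim_{n\to\infty}\bP{\kappa(t)=\delta(t)\text{ for all }t\in[0,p_n]}=1.
\end{equation}

(b) If $\Lambda_n\to0$, then
\begin{equation}\label{eq:zero}
\lim_{n\to\infty}\bP{\kappa(p_n)=\delta(p_n)}=0.
\end{equation}

(c) If $N\to\infty$ and $N=o(n)$, the transition is sharp: (\ref{eq:one}) holds if $\liminf\Lambda_n>1$, and (\ref{eq:zero}) holds if $\limsup\Lambda_n<1$.
\end{thm}

\subsection{Hitting Times for $k$-Connectivity}

\begin{cor}\label{cor:hit}
Assume (\ref{eq:standing}) and let $k_n=o(n^\gamma)$. Then whp, for all $t\in[0,1]$ and all $k\le k_n$, the graph $\G(t)$ is $k$-connected if and only if $\delta(t)\ge k$.

For $q=1$ and $K_n\ge2$ this covers every $k_n=o(\sqrt n)$. If instead $k_n/\sqrt n\to\infty$, the equivalence whp fails for $q=1$, $K_n=2$ and a suitable $P_n$.
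\end{cor}

\subsection{Discussion and Comparison with Related Results}

For $q=1$, fixed $k$ and $\alpha=\pm\infty$, Theorem~\ref{thm:limit} is the main theorem of \cite{ZYG} with all four side conditions deleted. It likewise removes the conditions of \cite{ZYG2,Zhao1,Zhao2} listed above. This enlarges the range of admissible designs. For $q=1$, the assumption $P_n=\Omega(n)$ forces $K_n=\Omega(\sqrt{(\ln n)/p_n})$ at the threshold, whereas Theorem~\ref{thm:limit} applies with two keys per node, and even with a bounded pool. To our knowledge, no earlier result on $\G_{on}$ covers growing $k$ or hitting times, or identifies when $\kappa<\delta$.

The form of $\Lambda_n$ has a simple explanation. When $p$ is close to $1$, a node has about $n/N$ neighbours that hold exactly its own ring. An adversary can cut off this whole group instead of the single node, and so saves about $n/N$ deletions. The adversary must then also delete the roughly $(1-p)np_s$ nodes whose links to the original node were off. The second term of $\Lambda_n$ is essentially the ratio of this cost to the saving. The first term is large when a typical ring is held only once.

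Theorem~\ref{thm:main} shows that no other kind of cut matters. With reliable links, the equality $\kappa=\delta$ holds when $\binom{P}{K}\gg n$ and fails when $\binom PK\ll n$.

\subsection{A Proof of Corollary~\ref{cor:hit}}

We may assume $k_n\ge\ln n$. Put $p=\min\{1,20k_n/(np_s)\}$, so that $p_e\to0$. We use the bound $p_s\ge N^{\gamma-1}$, proved in (\ref{eq:ps}) below. If $\Lambda_n$ were bounded along a subsequence, then along it $N=O(n)$. This gives $np_s=\Omega(n^\gamma)$, hence $p\to0$ and $\Lambda_n\ge(1-p)/p\to\infty$, a contradiction. So $\Lambda_n\to\infty$, and Theorem~\ref{thm:main}(a) settles all $t\le p$.

If $p<1$, each degree in $\G(p)$ is binomial with mean at least $19k_n$. The Chernoff bound then gives $\kappa(p)=\delta(p)\ge k_n$ whp, which settles all $t>p$.

For the last assertion we may assume $k_n\le n$. Take $q=1$, $K=2$, $P=\lceil8n/k_n\rceil$ and $p=1$. Then $p_s\le4/P\le k_n/(2n)\le1/2$ and $\Lambda_n=N/n\to0$. By Theorem~\ref{thm:main}(b) and the Chernoff bound, whp $\kappa(1)<\delta(1)\le k_n$. \hfill$\blacksquare$

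\section{Basic Ideas for Proving Theorems~\ref{thm:limit} and \ref{thm:main}}\label{sec:ideas}

From now on (\ref{eq:standing}) holds and $n$ is large. It suffices to prove each limit along some subsequence of any given subsequence. We may therefore assume that a given condition on the parameters holds for all $n$ or for none, and that a given nonnegative sequence has a limit in $[0,\infty]$. All binomial tail estimates below are instances of Fact~\ref{fact:tails} in Appendix~\ref{app:facts}, which also lists the properties we need of
\[
I(a,j)=a-j+j\ln(j/a),\qquad 0\le j\le a.
\]

\subsection{Key Sharing as a Noisy Channel}

Let $T$ be the symmetric Markov kernel that sends $x\in\mathcal S$ to a uniform element of $\Gamma(x)$. So $Tf(x)$ is the average of $f$ over $\Gamma(x)$. We write $\mu(f)$ for the average of $f$ over $\mathcal S$, and $\KL$ for relative entropy. The overlap of two rings is
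\[
h(x,z)=\mu(\Gamma(x)\cap\Gamma(z))/p_s=T\ind_{\Gamma(x)}(z).
\]
For each $x$, its average over $z$ is $p_s$.

\begin{lem}\label{lem:channel}
There is a number $\theta=\theta(K,P,q)$, with $0\le\theta\le q/K\le1-\gamma$, such that

(a) $\KL(\nu T\,\|\,\mu)\le\theta\,\KL(\nu\,\|\,\mu)$ for every distribution $\nu$ on $\mathcal S$;

(b) $h(x,z)\le1-\theta$ whenever $x\ne z$;

(c) $p_s\theta\le(P-1)^{-1/2}$.
\end{lem}

Lemma~\ref{lem:channel} is proved in Appendix~\ref{app:channel}. Taking a point mass for $\nu$ in (a) gives
\begin{equation}\label{eq:ps}
p_s\ge N^{-\theta}\ge N^{\gamma-1}.
\end{equation}

\subsection{Rings That Bring Few New Neighbours}

The argument of \cite{ZYG} shows that every set of nodes holds many keys, which is false for small pools. We show instead that, for a given set of nodes, few rings would fail to enlarge its neighbourhood.

Put $\phi_0=1-\gamma/4$, and let $H$ be the binary entropy in nats. Fix a constant $\eps\in(0,1/20]$ so small that
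\begin{equation}\label{eq:eps}
\eps+H(\eps)/\ln(1/\phi_0)\le\gamma/2.
\end{equation}
In the proof of Theorem~\ref{thm:main} we also take $\eps$ small enough that $|\Lambda_n-1|\ge10\eps$ for large $n$. For $f:\mathcal S\to[0,1]$ define
\[
B(f)=\{x\in\mathcal S:Tf(x)>1-\eps\}.
\]

\begin{lem}\label{lem:small}
If $\phi=\mu(f)\in(0,\phi_0]$, then $\mu(B(f))\le\phi^{1+\gamma/(2\theta)}\le\phi^{1+\gamma/2}$. When $\theta=0$, the factor $\phi^{\gamma/(2\theta)}$ is read as $0$.
\end{lem}

Lemma~\ref{lem:small} is proved in Appendix~\ref{app:small}.

\subsection{Notation for Repeated Rings}

Put
\[
\lambda=n/N,\qquad s=(1-p)np_s,\qquad L=\lceil\ln^2n\rceil,\qquad\text{so that}\qquad\Lambda_n=\frac{1+s/p}{\lambda}.
\]
For $x\in\mathcal S$, let $M_x$ be the number of nodes that hold the ring $x$. Let $\mathcal D_x$ be the set of nodes whose ring lies in $\Gamma(x)\setminus\{x\}$, and let $D_x=|\mathcal D_x|$. A holder of $x$ has degree $D_x+M_x-1$ in $\G(1)$.

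Repeated rings will matter only when
\begin{equation}\label{eq:twin}
np_s\ge\ln^{20}n\qquad\text{and}\qquad\theta\ge\ln^{-2}n.
\end{equation}
Let $\mathcal R$ be the event that all degrees of $\G(1)$ lie within $(1\pm1/\ln n)np_s$ and that $M_x\le2\lambda+L/2$ for all $x$. Under (\ref{eq:twin}), a union bound over the nodes gives $\bP{\mathcal R}\to1$.

We call $x$ \emph{critical} if $M_x\ge1$ and either $\lambda>\ln^{3/2}n$ or $D_x\le\delta(1)+L$. Both $\mathcal R$ and criticality are determined by the rings.

\section{Establishing (\ref{eq:limit}) (The Probability of $k$-Connectivity)}\label{sec:limit}

The first equality in (\ref{eq:limit}) follows from Corollary~\ref{cor:hit}. The second rests on the next lemma, which is proved in Appendix~\ref{app:degree} using only Lemma~\ref{lem:small} and Fact~\ref{fact:tails}.

\begin{lem}\label{lem:degree}
Let $t=t_n\in(0,1]$ and $d=ntp_s$, and let $j$ be an integer with $0\le j\le d$. Let $X$ count the nodes of degree at most $j$ in $\G(t)$, and put $m=n\bP{\Po(d)\le j}$.

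(a) $\bP{X=0}=O\big((d+1)/\sqrt m\big)$, with an absolute implied constant.

(b) If $d\le n^{o(1)}$ and $\ln m=o(\ln n)$, then $\bE{X(X-1)\cdots(X-r+1)}\sim m^r$ for each fixed $r\ge1$.
\end{lem}

Define $X$ and $m=m_n$ as in the lemma, with $t=p$ and $j=k-1$. We must show that $\bP{X=0}=e^{-m}+o(1)$. If $d>20(k+\ln n)$, then $\bE X$ and $m$ both tend to $0$, and we are done. Otherwise $d\le n^{o(1)}$, and comparing binomial and Poisson probabilities gives $\bE X\sim m$. This settles the case $m\to0$.

If $j>d$, then $m\ge n\bP{\Po(d)=\lfloor d\rfloor}\ge n^{1-o(1)}$. Part (a), applied with $\lfloor d\rfloor$ in place of $j$, gives $\bP{X=0}\to0$.

Now let $j\le d$. If $m$ has a finite positive limit, part (b) and the method of moments show that $X$ is asymptotically Poisson with that mean. If $m\to\infty$ and $m\ge(d+1)^4$, part (a) gives $\bP{X=0}\to0$. If $m\to\infty$ and $m<(d+1)^4$, part (b) with $r=1,2$ and Chebyshev's inequality give the same conclusion. This proves (\ref{eq:limit}).

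Finally, for fixed $k$ and finite $\alpha$, substituting (\ref{eq:alpha}) gives $m_n\to e^{-\alpha}/(k-1)!$. The cases $\alpha=\pm\infty$ follow because $m_n$ is decreasing in $p_e$. \hfill$\blacksquare$

\section{Establishing (\ref{eq:one}) (The One-Law for $\kappa=\delta$)}\label{sec:one}

We use two propositions, proved in Sections~\ref{sec:prop1} and \ref{sec:prop2}. The first reduces the problem to nodes with equal rings.

\begin{proposition}\label{prop:cuts}
Suppose that $p_e\le1-\gamma$ and $p_e\theta\to0$. Then whp the following holds for every $t\le p$ with $\kappa(t)<\delta(t)$. We have $t>1-\eps$, the conditions (\ref{eq:twin}) hold, and there are distinct nodes $u,v$ with the same ring $x$ such that
\begin{equation}\label{eq:pair}
\big|\{w\in\mathcal D_x:\ w\text{ is adjacent to $u$ or $v$ in }\G(t)\}\big|<\delta(t).
\end{equation}
\end{proposition}

The second says that a union bound over the critical rings costs very little.

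\begin{proposition}\label{prop:critical}
Assume (\ref{eq:twin}). Let $\mathcal E_x$, $x\in\mathcal S$, be events, and let $g\ge0$ be a function with $g(0)=0$. Suppose that $\bP{\mathcal E_x\mid\text{all rings}}\le g(M_x)$ whenever $\mathcal R$ holds and $M_x\ge1$. Then, with $M\sim\Bin(n,1/N)$,
\[
\bP{\mathcal E_x\text{ occurs for some critical }x}\le o(1)+O\big((1+1/\lambda)\,e^{\lambda^{2/3}}\big)\,\bE{g(M)}.
\]
\end{proposition}

Assume the hypothesis of Theorem~\ref{thm:main}(a), or that of the first half of (c). If $P\to\infty$, then $p_e\theta\to0$ by Lemma~\ref{lem:channel}(c). If $P$ is bounded, we are in case (a), and $\Lambda_n\to\infty$ forces $p\to0$. So Proposition~\ref{prop:cuts} applies, and we may assume $p>1-\eps$ and (\ref{eq:twin}).

Then $\Lambda_n\le2N$, so $N\to\infty$ in both cases, and $Np_s\to\infty$ by (\ref{eq:ps}). On $\mathcal R$ we therefore have $M_x=o(np_s)$ and $D_x=(1+o(1))np_s$, uniformly over the rings in use. It remains to show that whp (\ref{eq:pair}) holds for no $t\in(1-\eps,p]$ and no pair $u,v$.

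\subsection{The Ring in (\ref{eq:pair}) Is Critical}

Condition on rings satisfying $\mathcal R$, and fix a node $w_0$ of minimum degree in $\G(1)$. Parametrize time by $y=(1-t)np_s$. Let $Z_0(y)$ count the edges of $\G(1)$ at $w_0$ that are missing from $\G(t)$. For two holders $u,v$ of a ring $x$, let $Z_{uv}(y)$ count the nodes of $\mathcal D_x$ adjacent to neither of them in $\G(t)$.

For $0\le y\le\eps np_s+1$, these variables are binomial, with means $\delta(1)(1-t)\ge y/2$ and $D_x(1-t)^2\le y/4$ respectively. So each of the inequalities
\[
Z_0(y)\ge(y-L)/3,\qquad Z_{uv}(y)\le(y+L)/3
\]
fails with probability $e^{-\Omega(L)}$. Whp they hold for all pairs $u,v$ and all integers $y$ in this range. Both variables increase with $y$, so whp $Z_{uv}\le Z_0+L$ at all times $t>1-\eps$.

Now (\ref{eq:pair}) gives $D_x-Z_{uv}<\delta(t)\le\delta(1)-Z_0$. Hence $D_x\le\delta(1)+L$, and $x$ is critical.

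\subsection{No Critical Ring Satisfies (\ref{eq:pair})}

For holders $u\ne v$ of $x$, let $Q_{uv}$ count the nodes $w\in\mathcal D_x$ with $\xi_{vw}\le1-\eps$ and $\xi_{uw}>p$. At every time $t\in(1-\eps,p]$, these nodes are adjacent to $v$ and not to $u$. Also, $u$ has at least $\delta(t)-M_x$ neighbours in $\mathcal D_x$. So (\ref{eq:pair}) implies $Q_{uv}<M_x$.

Let $\mathcal E_x$ be the event that $Q_{uv}<M_x$ for some holders $u\ne v$ of $x$. Given rings satisfying $\mathcal R$, each $Q_{uv}$ is binomial with mean $(1-\eps+o(1))s$. We apply Proposition~\ref{prop:critical} in two cases.

Suppose that $\lambda\to\infty$. Since $s=p(\Lambda_n\lambda-1)$ and $\Lambda_n\ge1+10\eps$, the mean of $Q_{uv}$ is at least $(1+5\eps)\lambda$. We may take
\[
g(m)=\ind[m>(1+\eps)\lambda]+m^2e^{-c\lambda}
\]
for some constant $c>0$. Then $\bE{g(M)}=e^{-\Omega(\lambda)}$, and the bound in Proposition~\ref{prop:critical} is $o(1)$.

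Suppose that $\lambda=O(1)$, so that we are in case (a). We may take $g(m)=Cm(m-1)/(1+s)$ for some constant $C$. Indeed, $\mathcal E_x$ is impossible for $m=1$. For $2\le m\le s/2$ its probability is at most $m(m-1)e^{-\Omega(s)}$. For $m\ge2$ with $m>s/2$ we have $g(m)\ge1$ once $C\ge3$. Since $\bE{M(M-1)}\le\lambda^2$, the bound in Proposition~\ref{prop:critical} is
\[
o(1)+O\big(\lambda/(1+s)\big)=o(1)+O(1/\Lambda_n)=o(1).
\]
This proves (\ref{eq:one}). \hfill$\blacksquare$

\section{Establishing (\ref{eq:zero}) (The Zero-Law for $\kappa=\delta$)}\label{sec:zero}

Assume the hypothesis of Theorem~\ref{thm:main}(b), or that of the second half of (c). In both cases $\lambda\to\infty$ and $s\le\Lambda_n\lambda\le(1-10\eps)\lambda$. By (\ref{eq:ps}), $(1-p)/p\le\Lambda_nN^{-\gamma}\to0$, so $p_s=p_e/p\le1-\gamma/2$. As $N\le n$, (\ref{eq:ps}) also gives $np_s\ge n^\gamma$ and $\theta\ge\ln(1/p_s)/\ln n$. Thus (\ref{eq:twin}) holds.

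Whp every node has a non-neighbour in $\G(1)$, since $np_s^{n-1}\to0$. In that case deleting $\mathcal D_x$ separates the holders of $x$ from a nonempty remainder, so
\begin{equation}\label{eq:kD}
\kappa(p)\le D_x\quad\text{for every ring $x$ in use.}
\end{equation}

Let $Z_u$ count the edges of $\G(1)$ at $u$ that are missing from $\G(p)$. Given rings satisfying $\mathcal R$, it is binomial with mean at most $(1+o(1))s\le(1-9\eps)\lambda$. Let $u$ be a node of minimum degree in $\G(p)$, and let $x=S_u$. Then
\begin{equation}\label{eq:dD}
\delta(p)=D_x+M_x-1-Z_u.
\end{equation}
If $\lambda\le\ln^{3/2}n$, then whp $Z_w\le L$ for all nodes $w$, and so $D_x\le\delta(p)+L\le\delta(1)+L$. Hence $x$ is whp critical, whatever the value of $\lambda$.

For any ring $z$, let $\mathcal E_z$ be the event that $M_z<(1-\eps)\lambda$ or that some holder $w$ of $z$ has $Z_w\ge(1-2\eps)\lambda$. Proposition~\ref{prop:critical} applies with
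\[
g(m)=\ind[1\le m<(1-\eps)\lambda]+me^{-c\lambda}
\]
for some constant $c>0$, and $\bE{g(M)}=e^{-\Omega(\lambda)}$. So whp $\mathcal E_z$ fails for every critical ring, and in particular for $x$. Then (\ref{eq:kD}) and (\ref{eq:dD}) give $\delta(p)-\kappa(p)\ge\eps\lambda-1>0$. \hfill$\blacksquare$

\section{A Proof of Proposition~\ref{prop:cuts}}\label{sec:prop1}

\subsection{Dividing Time into Intervals}

Let $d_0=\ln n-\sqrt{\ln n}$ and $t_0=\min\{p,d_0/(np_s)\}$. By Lemma~\ref{lem:degree}(a) with $j=0$, whp $\G(t_0)$ has an isolated node. Then $\kappa(t)=\delta(t)=0$ for all $t\le t_0$.

If $t_0<p$, cut $[t_0,p]$ into consecutive intervals of length $1/(np_s)$, the last possibly shorter. For one such interval $[t^-,t^+]$, put
\[
\G^\pm=\G(t^\pm),\qquad d=nt^+p_s\ge d_0,\qquad \pi=t^-p_s,\qquad\text{so that}\qquad d-1\le n\pi\le d.
\]
The interval is \emph{sparse} if $d\le\ln^{20}n$, and \emph{dense} otherwise. There are $O(\ln^{20}n)$ sparse intervals and at most $n$ dense ones.

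We call an event \emph{negligible} if its probability is $O(e^{-\sqrt{\ln n}/3})$ for a sparse interval, or $e^{-\Omega(\ln^2n)}$ for a dense one. Such probabilities sum to $o(1)$ over the intervals. All estimates below are uniform in the interval.

We first choose a number $j$ such that $\delta(t^+)>j$ is negligible. For a dense interval, take $j=d+\sqrt d\ln n$ and consider the degree of $v_1$. For a sparse interval, let $j$ be the least nonnegative integer with $I(d,j)\le d_0$. Since $I(d,0)=d\ge d_0$, Fact~\ref{fact:tails}(b) gives
\begin{equation}\label{eq:j}
j\le d-2,\qquad I(d,j)\ge d_0-1-\ln d=(1-o(1))\ln n.
\end{equation}
Fact~\ref{fact:tails}(c) gives $n\bP{\Po(d)\le j}\ge e^{\sqrt{\ln n}}/(3\sqrt{d})$. So $\delta(t^+)>j$ is negligible by Lemma~\ref{lem:degree}(a).

Suppose now that $\delta(t^+)\le j$, and that $\kappa(t)<\delta(t)$ for some $t\in[t^-,t^+]$. Take a separating set $U$ of $\G(t)$, possibly empty, with $|U|<\delta(t)\le j$. Let $A$ be a smallest component of $\G(t)-U$. Since $j\le(1-\gamma+o(1))n$, we have:
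\begin{itemize}
\item[(i)] $|A|\ge2$, and $A$ is connected in $\G^+$;
\item[(ii)] at most $j$ nodes outside $A$ have a $\G^-$-neighbour in $A$;
\item[(iii)] at least $(n-j)/2\ge\gamma n/3$ nodes outside $A$ have no $\G^-$-neighbour in $A$.
\end{itemize}

\subsection{The Fingerprint of $A$}

For $F\subseteq\mathcal V$, define
\[
f_F(y)=1-\prod_{u\in F}\big(1-t^-\ind[y\in\Gamma(S_u)]\big),\qquad\phi_F=\mu(f_F),\qquad B_F=B(f_F).
\]
Thus $f_F(y)$ is the probability that a further node with ring $y$ has a $\G^-$-neighbour in $F$. For $v\notin F$,
\begin{equation}\label{eq:increment}
\phi_{F\cup\{v\}}-\phi_F=\pi\big(1-Tf_F(S_v)\big),
\end{equation}
and this is at least $\eps\pi$ unless $S_v\in B_F$.

Start with $F=\{u\}$ for any $u\in A$, and write $A_F=F\cup\{v\in A:S_v\in B_F\}$. While $A_F\ne A$, property (i) provides an edge $wv$ of $\G^+$ with $w\in A_F$ and $v\in A\setminus A_F$. Add $w$ to $F$ if it is not yet there, and then add $v$. Each round adds at most two nodes. By (\ref{eq:increment}) and the monotonicity of $\phi_F$ in $F$, it raises $\phi_F$ by at least $\eps\pi$.

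The final set $F\subseteq A$ is the \emph{fingerprint}. With $r=|F|$, it satisfies
\begin{gather}
S_v\in B_F\quad\text{for all }v\in A\setminus F,\label{eq:contain}\\
\pi\big(1+\eps(r-1)/2\big)\le\phi_F\le r\pi.\label{eq:growth}
\end{gather}
As $\phi_F\le1$, we get $r\le1+2/(\eps\pi)=O(n/\ln n)$. Only sets of such sizes are considered below.

To count fingerprints, give each pair of nodes the weight
\[
\omega(u,v)=\ind[uv\text{ is an edge of }\G^+]+2t^-h(S_u,S_v).
\]
Let $W(F)$ be the sum, over all trees with vertex set $F$, of the product of the edge weights.

Consider a node $v$ of the fingerprint other than the first, and let $F'$ be the set of nodes added before it. Either $v$ has a $\G^+$-neighbour in $F'$, or
\[
\tfrac12<Tf_{F'}(S_v)\le\sum_{u\in F'}t^-h(S_u,S_v).
\]
In both cases $\sum_{u\in F'}\omega(u,v)\ge1$. Multiply these inequalities and expand. Distinct terms correspond to distinct trees, so the fingerprint satisfies $W(F)\ge1$.

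On the other hand, $\bE{\omega(u,v)\mid S_u}\le3d/n$. Removing leaves one at a time and using Cayley's formula, we get for each fixed set $F$ of size $r\ge2$
\begin{equation}\label{eq:trees}
\bE{W(F)}\le r^{r-2}(3d/n)^{r-1}.
\end{equation}

\subsection{The Case $\phi_F>\phi_0$}

Fix a set $F$, and condition on its rings, with $\phi_F>\phi_0$. The number of other nodes with no $\G^-$-neighbour in $F$ is binomial with mean at most $\gamma n/4$. It reaches $\gamma n/3$, as (iii) requires, with probability $e^{-\Omega(n)}$. There are $e^{o(n)}$ sets of size $O(n/\ln n)$, so this case is negligible.

\subsection{The Case $\phi_F\le\phi_0$ and $r\ge2$}

We first note that, for each constant $C$,
\begin{equation}\label{eq:tiny}
\phi^{\gamma/(2\theta)}\le o(1)\cdot\theta\quad\text{uniformly for }0<\phi\le\min\{Cp_e,\phi_0\}.
\end{equation}
To see this for $\theta>0$, put $y=\ln(1/\phi)/\theta$. Then $y\to\infty$, because $\phi\theta\to0$, $\phi\le\phi_0$ and $\theta\le1$. Moreover $\theta^{-1}\phi^{\gamma/(2\theta)}\le ye^{-\gamma y/2}/\ln(1/\phi_0)$.

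Let $Y(F)$ count the nodes outside $F$ that have a $\G^-$-neighbour in $F$ and a ring outside $B_F$. For the fingerprint, these nodes lie outside $A$ by (\ref{eq:contain}). So $Y(F)\le j$ by (ii).

Now fix a set $F$. Condition on its rings and on the labels inside it, which determine $W(F)$, and suppose that (\ref{eq:growth}) holds and $\phi_F\le\phi_0$. By Lemma~\ref{lem:small}, $Y(F)$ is binomial with mean
\[
a\ge(n-r)\big(\phi_F-\mu(B_F)\big)\ge(n-r)\phi_F\big(1-\phi_F^{\gamma/(2\theta)}\big).
\]
We claim that $a\ge(1+cr)d$ for some constant $c>0$. Put $c_1=1-\phi_0^{\gamma/2}$ and $r_0=12/(c_1\eps)$, and note that $(n-r)\pi\sim d$. For $r\ge r_0$, (\ref{eq:growth}) gives
\[
a\ge c_1\eps rd/3\ge(1+c_1\eps r/4)d.
\]
For $2\le r<r_0$ we have $\phi_F\le r_0p_e$, so (\ref{eq:growth}) and (\ref{eq:tiny}) give $a\ge(1+\eps/3)d$. The claim follows.

Choose a constant $c'>0$ with $I(1+cr,1+c)\ge2c'r$ for all $r\ge2$. Then $I(a,(1+c)d)\ge2c'rd$. For a dense interval we have $j\le(1+c)d$ and $c'rd\ge\ln n$. For a sparse interval we use (\ref{eq:j}) and $I(a,j)\ge I(d,j)+I(a,d)$. In both cases, the conditional probability that $Y(F)\le j$ is at most $n^{-1+o(1)}e^{-c'rd}$.

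Since the fingerprint has $W(F)\ge1$, (\ref{eq:trees}) bounds the probability of the present case by
\[
\sum_{r\ge2}\binom nr r^{r-2}\Big(\frac{3d}n\Big)^{r-1}n^{-1+o(1)}e^{-c'rd}
\le n^{o(1)}\sum_{r\ge2}\big(3ed\,e^{-c'd}\big)^r\le e^{-c'd}.
\]
This is negligible.

\subsection{The Case $r=1$}

Here $F=\{u\}$ and $\phi_F=\pi\le1-\gamma$. By (i) and (\ref{eq:contain}), $A$ contains other nodes, and all of them have rings in
\[
B_{\{u\}}=\{z:t^-h(S_u,z)>1-\eps\}.
\]
In particular $t\ge t^->1-\eps$. The measure $\beta$ of this set does not depend on $S_u$, and $\beta\le\pi^{1+\gamma/(2\theta)}$ by Lemma~\ref{lem:small}.

\emph{Sparse intervals.} We have $n^2\beta\le n^{1-\gamma/2+o(1)}$. Fix nodes $u\ne v$ and condition on their rings. The number of other nodes that are $\G^-$-adjacent to $u$ and have a ring outside $B_{\{u\}}$ is binomial, with mean at least $(n-2)(\pi-\beta)\ge d-2$. If $\{u\}$ is the fingerprint, this number is at most $j$ by (ii). By (\ref{eq:j}), that has probability at most
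\[
e^{-I(d-2,j)}\le e^{2-I(d,j)}\le n^{-1+o(1)}.
\]
Multiplying by the probability $\beta$ that $S_v\in B_{\{u\}}$ and summing over $u,v$ gives $n^{-\gamma/2+o(1)}$, which is negligible.

\emph{Dense intervals with $\theta<\ln^{-2}n$.} Here $n^2\beta\le e^{-\Omega(\ln^2n)}$. So the existence of nodes $u\ne v$ with $S_v\in B_{\{u\}}$ is negligible.

\emph{Dense intervals with $\theta\ge\ln^{-2}n$.} Here (\ref{eq:twin}) holds. Fix nodes $u,v$ and condition on their rings, with $S_u\ne S_v$. By (\ref{eq:increment}) and Lemma~\ref{lem:channel}(b), $\phi_{\{u,v\}}\ge(1+\theta)\pi$, while $\beta=o(\theta\pi)$ by (\ref{eq:tiny}).

So the number of other nodes with a $\G^-$-neighbour in $\{u,v\}$ and a ring outside $B_{\{u\}}$ is binomial with mean at least $(1+\theta/2)d$. Since $j\le(1+\theta/4)d$, it is at most $j$ with probability $e^{-\Omega(\theta^2d)}$. This remains negligible after summing over $u,v$. By (ii), the event that $A$ contains a node with a ring other than $S_u$ is therefore negligible.

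Only one possibility is left: $t>1-\eps$, (\ref{eq:twin}) holds, and all nodes of $A$ hold the same ring $x$. For distinct $u,v\in A$, the nodes counted in (\ref{eq:pair}) then lie in $U$, and $|U|<\delta(t)$. \hfill$\blacksquare$

\section{A Proof of Proposition~\ref{prop:critical}}\label{sec:prop2}

If $\lambda>\ln^{3/2}n$, then $N\le n\le e^{\lambda^{2/3}}$, and a union bound over all rings suffices. So let $\lambda\le\ln^{3/2}n$. On $\mathcal R$ we then have $M_x\le L$ for all $x$. Summing over $x$ and over the value of $M_x$, it is enough to prove that
\begin{equation}\label{eq:crit}
\bP{D_x\le\delta(1)+L\mid M_x=m}=O(1/N+1/n)\quad\text{uniformly for }1\le m\le L.
\end{equation}
We do this without locating $\delta(1)$. By symmetry, a given ring is rarely the only one that attains the minimum degree. A change of measure then shows that being close to the minimum is not much more likely.

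Fix $x$, and let $y_1,y_2,\dots$ be independent and uniform on $\mathcal S\setminus\{x\}$. Let $C_\ell$ be the number of $i\le\ell$ with $y_i\in\Gamma(x)$. Let $\delta_\ell$ be the minimum degree of the key graph, with all links on, on $\ell$ nodes with rings $y_1,\dots,y_\ell$. Put $\Delta_\ell=\delta_\ell-C_\ell$. Deleting a node lowers each remaining degree by at most one, so $\Delta_{\ell-1}\ge\Delta_\ell-1$.

\subsection{A Bound from Symmetry}

We claim that
\begin{equation}\label{eq:symm}
\bP{\Delta_\ell\ge2L}=O(1/N+1/n)\quad\text{for }n/2\le\ell\le n.
\end{equation}
Consider a random key graph on $\ell$ nodes with rings drawn from $\mu$. The event that all its nodes of minimum degree hold $x$ has probability at most $1/N$, because these events are disjoint and equally likely for different $x$.

Suppose that exactly $i$ nodes hold $x$, where $1\le i\le L$, and represent the other rings by $y_1,\dots,y_{\ell-i}$. The holders of $x$ have degree $C_{\ell-i}+i-1$, and all other nodes have degree at least $\delta_{\ell-i}$. So the event occurs if $\Delta_{\ell-i}\ge i$, which in turn follows from $\Delta_\ell\ge2L$. Hence
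\[
1/N\ge\bP{1\le\Bin(\ell,1/N)\le L}\cdot\bP{\Delta_\ell\ge2L}.
\]
The first factor is at least $1-e^{-\lambda/2}-\lambda/L\ge\min\{1,\lambda\}/4$. This proves (\ref{eq:symm}).

\subsection{A Change of Measure}

Let $\ell=n-m$. Given $M_x=m$, represent the other rings by $y_1,\dots,y_\ell$. Then $D_x=C_\ell$ and $\delta(1)\le\delta_\ell+m$. So the probability in (\ref{eq:crit}) is at most $\bP{\Delta_\ell\ge-2L}$.

We have $|\Gamma(x)|=Np_s=np_s/\lambda\ge\ln^{18}n$. Therefore $\rho:=\bP{y_1\in\Gamma(x)}\sim p_s$, and $\ell\rho\ge\frac12\ln^{20}n$. Put $J=\lceil8L/\theta\rceil=O(\ln^4n)$, and define the events
\[
\mathcal F=\big[\Delta_\ell\ge-2L,\ C_\ell\ge\ell\rho-\sqrt{\ell\rho}\,\ln n\big],\qquad
\mathcal H=\big[y_{\ell-J+1},\dots,y_\ell\in\Gamma(x)\big].
\]
Then $\bP{\Delta_\ell\ge-2L}\le\bP{\mathcal F}+e^{-\Omega(L)}$, and we may assume $\bP{\mathcal F}>0$. As $\mathcal F$ is invariant under permutations of $y_1,\dots,y_\ell$,
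\[
\bP{\mathcal H\mid\mathcal F}\ge\Big(\frac{\ell\rho-\sqrt{\ell\rho}\,\ln n-J}{\ell}\Big)^J=(1-o(1))\rho^J=(1-o(1))\bP{\mathcal H}.
\]
By Bayes' rule, $\bP{\mathcal F}\le2\,\bP{\mathcal F\mid\mathcal H}$.

Given $\mathcal H$, the first $\ell-J$ rings keep their law, and the last $J$ are independent and uniform on $\Gamma(x)\setminus\{x\}$. Expose the first $\ell-J$ rings, and let $z\ne x$ be the ring of a node attaining $\delta_{\ell-J}$. By Lemma~\ref{lem:channel}(b), each of the last $J$ rings falls outside $\Gamma(z)$ with probability at least $\theta-1/(Np_s)\ge3\theta/4$.

So with probability $1-e^{-\Omega(L)}$, at least $4L$ of them fall outside $\Gamma(z)$. In that case $\delta_\ell\le\delta_{\ell-J}+J-4L$, while $C_\ell=C_{\ell-J}+J$. Thus $\Delta_{\ell-J}\ge\Delta_\ell+4L$, and we conclude that
\[
\bP{\mathcal F\mid\mathcal H}\le\bP{\Delta_{\ell-J}\ge2L}+e^{-\Omega(L)}.
\]
Now (\ref{eq:symm}) gives (\ref{eq:crit}). \hfill$\blacksquare$

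\section{Conclusion}\label{sec:conclusion}

The $k$-connectivity law of a random key graph with unreliable links needs no assumption on the key pool, and two keys per node suffice. The connectivity equals the minimum degree until nodes with identical rings offer a cheaper cut, and $\Lambda_n$ locates that point.

Some boundary regimes are not treated here. Theorem~\ref{thm:main} does not cover $p_e\to1$, the window $\Lambda_n\to1$ in part (c), or $\Lambda_n=\Theta(1)$ when $N$ is bounded or of order $n$. For the $q$-composite scheme, the regime $q_n/K_n\to1$ also remains open.

\appendices

\section{Additional Facts}\label{app:facts}

\begin{fact}\label{fact:tails}
Let $I(a,j)=a-j+j\ln(j/a)$ for $0\le j\le a$, with $I(a,0)=a$.

(a) If $Z$ is binomial or Poisson with mean $a>0$, then $\bP{Z\le j}\le e^{-I(a,j)}$. For $b>0$, also $\bP{Z\le a-b}\le e^{-b^2/(2a)}$ and $\bP{Z\ge a+b}\le e^{-b^2/(2a+b)}$.

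(b) $I$ is decreasing in $j$, and $0\le\partial I/\partial a\le1$. We have $I(a,j)\le(a-j)^2/a$, and $I(a',j)\ge I(a,j)+I(a',a)$ for $a'\ge a$. For integers $1\le j\le a$, we have $I(a,j-1)-I(a,j)\le1+\ln a$.

(c) For integers $0\le j\le a$, we have $\bP{\Po(a)=j}\ge e^{-I(a,j)}/(3\sqrt{j+1})$.
\end{fact}

Part (a) lists the usual Chernoff bounds. Part (b) is immediate from the formula for $I$, and part (c) follows from Stirling's formula.

\begin{fact}[{\cite[Theorem 1]{CMS}, symmetric case}]\label{fact:cms}
Let $T$ be an irreducible symmetric stochastic matrix on a finite metric space, and let $\mu$ be the uniform distribution. Suppose that, for all $x,z$, the laws $T(x,\cdot)$ and $T(z,\cdot)$ have a coupling $(Y,Y')$ such that $\mathrm{dist}(Y,Y')\le\mathrm{dist}(x,z)$ almost surely and $\bE{\mathrm{dist}(Y,Y')}\le\theta\,\mathrm{dist}(x,z)$. Then $\KL(\nu T\,\|\,\mu)\le\theta\,\KL(\nu\,\|\,\mu)$ for every distribution $\nu$.
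\end{fact}

\section{Proofs of Lemmas}

\subsection{Proof of Lemma~\ref{lem:channel}}\label{app:channel}

If $p_s=1$, take $\theta=0$. Otherwise $K<P$. Pick a ring $x$ and keys $a\in x$ and $b\notin x$. Let $\sigma$ exchange $a$ and $b$, put $x'=\sigma x$, and define
\[
\theta=1-h(x,x')=\mu\big(\Gamma(x)\setminus\Gamma(x')\big)/p_s.
\]
By symmetry, $\theta$ does not depend on these choices. Every $y\in\Gamma(x)\setminus\Gamma(x')$ satisfies $|x\cap y|=q$, $a\in y$ and $b\notin y$. Among the rings $y$ with $|x\cap y|=q$, a fraction $q/K$ contain $a$. Hence $\theta\le q/K$.

\subsubsection{Proof of property (a)}
Use the metric $\mathrm{dist}(x,z)=K-|x\cap z|$, which is the least number of single key exchanges leading from $x$ to $z$. Since $q<K$, the kernel $T$ is irreducible.

Let $Y$ be uniform on $\Gamma(x)$. Put $Y'=Y$ if $Y\in\Gamma(x')$, and $Y'=\sigma Y$ otherwise. As $\sigma$ maps $\Gamma(x)\setminus\Gamma(x')$ bijectively onto $\Gamma(x')\setminus\Gamma(x)$, the ring $Y'$ is uniform on $\Gamma(x')$. The distance between $Y$ and $Y'$ is at most $1$ and has mean $\theta$. Composing these couplings along shortest paths verifies the hypothesis of Fact~\ref{fact:cms}.

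\subsubsection{Proof of property (b)}
Let $g_{ab}(y)=\ind[a\in y]-\ind[b\in y]$. The map $\sigma$ preserves $\Gamma(x)\cap\Gamma(x')$ and reverses the sign of $g_{ab}$, while $g_{ab}=1$ on $\Gamma(x)\setminus\Gamma(x')$. Hence
\begin{equation}\label{eq:gab}
\mu\big(g_{ab}\ind_{\Gamma(x)}\big)=p_s\theta\quad\text{whenever }a\in x,\ b\notin x.
\end{equation}
Given $z\ne x$, choose $a\in x\setminus z$ and $b\in z\setminus x$. Applying (\ref{eq:gab}) to both rings, with $g_{ba}=-g_{ab}$, gives
\[
2p_s\theta=\mu\big(g_{ab}(\ind_{\Gamma(x)}-\ind_{\Gamma(z)})\big)\le\mu\big(\Gamma(x)\triangle\Gamma(z)\big)=2p_s\big(1-h(x,z)\big).
\]

\subsubsection{Proof of property (c)}
The average of $g_{ab}$ over $a\in x$ and $b\notin x$ is
\[
\bar g(y)=\frac{P}{K(P-K)}\Big(|x\cap y|-\frac{K^2}P\Big).
\]
Under $\mu$, the variable $|x\cap y|$ is hypergeometric, with mean $K^2/P$ and variance $K^2(P-K)^2/(P^2(P-1))$. So $\mu(\bar g^2)=1/(P-1)$. By (\ref{eq:gab}) and the Cauchy--Schwarz inequality, $p_s\theta=\mu(\bar g\ind_{\Gamma(x)})\le(P-1)^{-1/2}$. \hfill$\blacksquare$

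\subsection{Proof of Lemma~\ref{lem:small}}\label{app:small}

Assume that $B=B(f)$ is nonempty, and let $\nu$ be uniform on $B$. The mean $b$ of $f$ under $\nu T$ exceeds $1-\eps$. Apply the data processing inequality to the channel that turns a ring $y$ into a Bernoulli variable with mean $f(y)$. With Lemma~\ref{lem:channel}(a) and (\ref{eq:eps}), this gives
\[
\theta\ln\frac1{\mu(B)}\ge\KL(\nu T\,\|\,\mu)\ge b\ln\frac1\phi-H(b)\ge(1-\eps)\ln\frac1\phi-H(\eps)\ge\Big(1-\frac\gamma2\Big)\ln\frac1\phi.
\]
In particular $\theta>0$. The lemma follows because $1-\gamma/2\ge\theta+\gamma/2$. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:degree}}\label{app:degree}

Fix $r\ge1$ and let $\tau>0$. Write $h_{il}=t\,h(S_{v_i},S_{v_l})$, and call $v_i$ and $v_l$ \emph{close} if $h_{il}>\tau$. By Markov's inequality, this has probability at most $d/(n\tau)$ given $S_{v_i}$.

Condition on the rings of $v_1,\dots,v_r$, and call the other nodes \emph{outer}. The outer nodes attach to $v_1,\dots,v_r$ independently of one another. Each is adjacent to $v_i$ with probability $d/n$, and to both $v_i$ and $v_l$ with probability $h_{il}d/n$. Let $X_i$ be the number of outer neighbours of $v_i$, and put $\zeta=(d+1)\tau+(d+1)^2/n$.

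We claim that, if no two of $v_1,\dots,v_r$ are close and $\zeta$ is below a small constant depending on $r$, then
\begin{equation}\label{eq:far}
\bP{X_1\le j,\dots,X_r\le j\mid S_{v_1},\dots,S_{v_r}}=(1+O(\zeta))(m/n)^r.
\end{equation}
For $j_1,\dots,j_r\le j$ with sum $j_*$, consider two events. The first is that, for each $i$, exactly $j_i$ outer nodes are adjacent to $v_i$ and to none of $v_1,\dots,v_{i-1}$. The second is that $X_i=j_i$ for each $i$, and no outer node is adjacent to two of $v_1,\dots,v_r$. Each has a probability of the form
\[
\frac{(n-r)!}{(n-r-j_*)!}\,(1-ra_0)^{n-r-j_*}\prod_{i=1}^r\frac{a_i^{j_i}}{j_i!},\qquad\text{where }(1-r\tau)\frac dn\le a_0,\dots,a_r\le\frac dn.
\]
Since $j_*\le rd$, this equals $(1+O(\zeta))\prod_i\bP{\Po(d)=j_i}$. Summing over $j_1,\dots,j_r$, the first events give the upper bound in (\ref{eq:far}), and the second events give the lower bound.

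\subsubsection{Proof of property (a)}
Take $\tau=m^{-1/2}$. We may assume that $(d+1)/\sqrt m$ is small, and then $\zeta\le2(d+1)/\sqrt m$ because $m\le n$. By (\ref{eq:far}) with $r=1$, $\bE X=(1+O(\zeta))m$.

For $r=2$, use (\ref{eq:far}) if $v_1$ and $v_2$ are not close. If they are close, use $\bP{\Bin(n-2,d/n)\le j}=O(m/n)$. This gives
\[
\bE{X(X-1)}\le(1+O(\zeta))m^2+n^2\cdot\frac d{n\tau}\cdot O(m/n)=(1+O(\zeta))m^2.
\]
So $X$ has variance $O(\zeta m^2)$, and Chebyshev's inequality gives $\bP{X=0}=O(\zeta)$.

\subsubsection{Proof of property (b)}
By Fact~\ref{fact:tails}, the hypotheses give $I(d,j)\sim\ln n$, and hence $d\to\infty$. Take $\tau=d^{-2}$, so that $\zeta\to0$. Whp $v_1,\dots,v_r$ contain no close pair and span no edge. Given their rings, the edges among them are independent of $X_1,\dots,X_r$. So by (\ref{eq:far}), the $r$-tuples with no close pair contribute $(1+o(1))m^r$ to the factorial moment. As $m^r=n^{o(1)}$, it remains to show that the other tuples contribute $n^{-\Omega(1)}$.

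Fix the graph of close pairs on $v_1,\dots,v_r$, for which there are $O(1)$ choices. Suppose that it has $c<r$ components and, after relabelling, contains the edge $v_1v_2$. Put $\eta=j/d$. Give $v_1$ and $v_2$ the weights $\eta_1=\eta_2=\sqrt\eta$. Give weight $\eta_i=\eta$ to one node in each other component, and weight $\eta_i=1$ to all remaining nodes.

Let $\chi_i$ indicate that a given outer node is adjacent to $v_i$, and use the convention $0^0=1$. Given the $r$ rings, put $w=\bE{1-\prod_i\eta_i^{\chi_i}}\le rd/n$. The Bonferroni inequality gives
\begin{align*}
nw&\ge d\big[(c-1)(1-\eta)+2(1-\sqrt\eta)-h_{12}(1-\sqrt\eta)^2-r^2\tau\big]\\
&=cd(1-\eta)+(1-h_{12})\,d(1-\sqrt\eta)^2-o(1).
\end{align*}
Also $I(d,j)=d(1-\eta)+j\ln\eta$, and $I(d,j)\le d(1-\eta)^2\le4d(1-\sqrt\eta)^2$. By Markov's inequality applied to $\prod_i\eta_i^{X_i}$, the conditional probability that all $X_i\le j$ is therefore at most
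\begin{equation}\label{eq:cluster}
\eta^{-cj}(1-w)^{n-r}\le n^{-c-(1-h_{12})/4+o(1)}.
\end{equation}

Expose the rings along a spanning forest of the closeness graph that contains $v_1v_2$. This shows that the given graph occurs with probability at most $(d^3/n)^{r-c}=n^{c-r+o(1)}$.

If $h_{12}\le1-\eps$, then (\ref{eq:cluster}) is at most $n^{-c-\eps/4+o(1)}$. If $h_{12}>1-\eps$, then $S_{v_2}\in B(t\ind_{\Gamma(S_{v_1})})$. By Lemma~\ref{lem:small} this has conditional probability at most $(d/n)^{1+\gamma/2}$, so the forest estimate improves to $n^{c-r-\gamma/2+o(1)}$. In both cases the product of the two bounds is $n^{-r-\Omega(1)}$. Summing over the at most $n^r$ tuples completes the proof. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{EG} L. Eschenauer and V. Gligor, ``A key-management scheme for distributed sensor networks,'' in \emph{Proc. ACM CCS}, 2002.

\bibitem{CPS} H. Chan, A. Perrig, and D. Song, ``Random key predistribution schemes for sensor networks,'' in \emph{Proc. IEEE Symp. Security and Privacy}, 2003.

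\bibitem{ZYG} J. Zhao, O. Ya\u{g}an, and V. Gligor, ``$k$-connectivity in random key graphs with unreliable links,'' \emph{IEEE Trans. Inf. Theory}, vol. 61, 2015. arXiv:1206.1531.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi, ``On the strength of connectedness of a random graph,'' \emph{Acta Math. Acad. Sci. Hungar.}, vol. 12, pp. 261--267, 1961.

\bibitem{BT} B. Bollob\'as and A. Thomason, ``Random graphs of small order,'' in \emph{Random Graphs '83}. North-Holland, 1985.

\bibitem{BG} S. R. Blackburn and S. Gerke, ``Connectivity of the uniform random intersection graph,'' \emph{Discrete Math.}, vol. 309, pp. 5130--5140, 2009.

\bibitem{YM} O. Ya\u{g}an and A. M. Makowski, ``Zero--one laws for connectivity in random key graphs,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012.

\bibitem{Ryb} K. Rybarczyk, ``Diameter, connectivity, and phase transition of the uniform random intersection graph,'' \emph{Discrete Math.}, vol. 311, pp. 1998--2019, 2011.

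\bibitem{BR} M. Bloznelis and K. Rybarczyk, ``$k$-connectivity of uniform $s$-intersection graphs,'' \emph{Discrete Math.}, vol. 333, 2014.

\bibitem{Yagan} O. Ya\u{g}an, ``Performance of the Eschenauer--Gligor key distribution scheme under an ON/OFF channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, 2012. arXiv:1112.3415.

\bibitem{ZYG2} J. Zhao, O. Ya\u{g}an, and V. Gligor, ``Exact analysis of $k$-connectivity in secure sensor networks with unreliable links,'' in \emph{Proc. WiOpt}, 2015. arXiv:1409.6022.

\bibitem{Zhao1} J. Zhao, ``On secure communication in sensor networks under $q$-composite key predistribution with unreliable links,'' arXiv:1911.00718.

\bibitem{Zhao2} J. Zhao, ``Topological properties of secure wireless sensor networks under the $q$-composite key predistribution scheme with unreliable links,'' arXiv:1911.08513. See also arXiv:1911.00745.

\bibitem{DG} S. Diskin and A. Geisler, ``Minimum degree $k$ and $k$-connectedness usually arrive together,'' arXiv:2409.14398.

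\bibitem{GKP} C. Gacit\'ua Fuentes, M. Kiwi, and M. Pavez-Sign\'e, ``Graphon hitting times: connectivity and minimum degree,'' arXiv:2611.33540.

\bibitem{Blo} M. Bloznelis, ``On the strength of connectedness of unions of random graphs,'' arXiv:2602.02166.

\bibitem{Hu} W. Hu, ``Dimension-uniform connectivity laws and hitting times for spherical random geometric graphs,'' arXiv:2611.30377.

\bibitem{Pen} M. D. Penrose, ``Inhomogeneous random graphs, isolated vertices, and Poisson approximation,'' arXiv:1507.07132.

\bibitem{CMS} P. Caputo, F. M\"unch, and J. Salez, ``Entropy and curvature: beyond the Peres--Tetali conjecture,'' \emph{Trans. Amer. Math. Soc.}, 2025. arXiv:2401.17148.

\bibitem{AG} R. Ahlswede and P. G\'acs, ``Spreading of sets in product spaces and hypercontraction of the Markov operator,'' \emph{Ann. Probab.}, vol. 4, 1976.

\bibitem{KW} D. J. Kleitman and K. J. Winston, ``On the number of graphs without 4-cycles,'' \emph{Discrete Math.}, vol. 41, 1982.

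\bibitem{Sap} A. A. Sapozhenko, ``On the number of connected subsets with given cardinality of the boundary in bipartite graphs,'' \emph{Metody Diskret. Analiz.}, vol. 45, 1987 (in Russian).

\end{thebibliography}

\end{document}
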